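\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Fr}}
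\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\simil}{\operatorname{sim}}

\begin{document}

\title[Quadratic twists in dimension at most three]{The local-global principle for quadratic twists\\ in dimension at most three:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fit\'e states that two abelian varieties of dimension $g\leq 3$ over a number field are quadratic twists as soon as almost all of their reductions are. We show that this statement is false for $g=3$: certain products of three CM elliptic curves violate it, for instance over $\Q(\sqrt{-6})$. We determine all the counterexamples, and give a short proof of the statement for every other pair. The proof uses no Sato--Tate groups, no equidistribution, and no classification of endomorphism algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
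Fix a number field $k$ with absolute Galois group $G_k$, and abelian varieties $A$ and $A'$ over $k$ of the same dimension $g\geq 1$. We write $\sim$ for isogeny over the field of definition, and $A_\chi$ for the twist of $A$ by a continuous character $\chi\colon G_k\to\{\pm1\}$. The varieties $A$ and $A'$ are \emph{quadratic twists} if $A'\sim A_\chi$ for some such $\chi$. In that case the Frobenius characteristic polynomials of their reductions satisfy
\begin{equation}\label{eq:local}
f_{A'_\p}(T)\in\{f_{A_\p}(T),\,f_{A_\p}(-T)\}\quad\text{for a density $1$ set of primes $\p$ of $k$.}
\end{equation}
The main theorem of \cite{Fit21} asserts the converse for $g\leq 3$.

That assertion cannot be proved as it stands, because it has counterexamples. Call the pair $(A,A')$ \emph{exceptional} if there are elliptic curves $E_1,E_2,E_3$ over $k$, with complex multiplication (CM) by imaginary quadratic fields $\Q(\sqrt{d_1})$, $\Q(\sqrt{d_2})$, $\Q(\sqrt{d_3})$, such that:
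\begin{enumerate}[i)]
\item none of $d_1,d_2,d_3$ is a square in $k$, but $d_1d_2d_3$ is;
\item $A\sim E_1\times E_2\times E_3$, and $A'$ is a quadratic twist of $E_1\times E_2\times E_{3,\varphi_1}$, where $\varphi_1$ is the character of $k(\sqrt{d_1})/k$.
\end{enumerate}
For example, over $k=\Q(\sqrt{-6})$ one may take
\begin{equation}\label{eq:example}
\begin{aligned}
E_1&\colon y^2=x^3-x, &\qquad E_2&\colon y^2=x^3+4x^2+2x,\\
E_3&\colon y^2=x^3+1, & E_{3,\varphi_1}&\colon y^2=x^3-1.
\end{aligned}
\end{equation}
We prove the assertion of \cite{Fit21} in every case in which it is true.

\begin{theorem}\label{thm:main}
Suppose that $g\leq 3$.
\begin{enumerate}[i)]
\item If \eqref{eq:local} holds and $(A,A')$ is not exceptional, then $A$ and $A'$ are quadratic twists.
\item If $(A,A')$ is exceptional, then \eqref{eq:local} holds, but $A$ and $A'$ are not quadratic twists.
\end{enumerate}
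\end{theorem}

Since $d_1d_2d_3<0$, we obtain the following.

\begin{corollary}
Suppose that $g\leq 2$, or that $g=3$ and $k$ contains no imaginary quadratic field. Then $A$ and $A'$ are quadratic twists if and only if \eqref{eq:local} holds.
\end{corollary}

The proof also shows that \eqref{eq:local} characterizes the quadratic twists of a geometrically isotypic abelian variety of any odd dimension (Proposition~\ref{prop:odd}).

\subsection{Previous results}
The case $g=1$ is classical; see \cite[Thm.~B]{Ram00} and the account in \cite[\S1.2]{Fit21}. For $g=2$ and $g=3$, the argument of \cite{Fit21} runs through the six, respectively fourteen, possible real endomorphism algebras. It draws on the classification of Sato--Tate groups, on tensor decompositions of Tate modules, and on the density of ordinary primes. Remark~\ref{rem:gap} locates the two steps at which exceptional pairs are missed. The statement for $g\leq 3$ is quoted in \cite{FP22}, \cite{ACF25}, and \cite{CLL26}, and we know of no other proof of it and no earlier correction.

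Several of our ingredients come from elsewhere. Comparing two Galois representations on each component of their joint monodromy group is the method of Rajan \cite{Raj98}. Our treatment of $g\leq 2$ combines the isomorphism $\PGSp_{2g}\simeq\SO_{2g+1}$ with the fact that elementwise conjugacy implies conjugacy in odd orthogonal groups, for which see Larsen \cite{Lar94}. The same isomorphism is used in \cite[\S4.2]{WWYY23} to recover paramodular forms up to quadratic twist.

From Fit\'e we take the use of determinants in odd degree \cite[Cor.~4.3 and proof of Thm.~4.11]{Fit21} and the isogeny \eqref{eq:res} below \cite[proof of Prop.~5.6]{Fit21}. No result of that paper is assumed. A cohomological descent along extensions of odd degree, analogous to our use of the transfer, appears in \cite[\S3]{ACF25}, for geometrically simple varieties and under a stronger local hypothesis.

Finally, the group theory behind exceptional pairs is akin to Yu's example \cite{Yu18} of homomorphisms to $\mathrm{SU}(2)^3/\{\pm 1\}$ that are elementwise conjugate but not conjugate. That example was inspired by one of Chenevier and Gan \cite{CG23}.

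\subsection{Outline of the article}
In \S\ref{sec:gen} we use \eqref{eq:local} to attach a sign to each component of the monodromy group of $A\times A'$. The problem is then to assemble these signs into a character. In \S\ref{sec:two} we settle $g\leq 2$, with no distinction according to endomorphisms. In \S\ref{sec:odd} we express the sign as a quotient of determinants on a subgroup of the component group, and extend it by the transfer. This handles all threefolds except those with an elliptic factor over $k$ that is geometrically unrelated to its complement. In \S\ref{sec:proof} we reduce the latter to $g\leq 2$, which finishes the proof of part i) of Theorem~\ref{thm:main}. Part ii) is proved in \S\ref{sec:examples}, which depends only on \S\ref{sec:self}.

\subsection{Notation and terminology}
A quadratic character is one with values in $\{\pm1\}$; it may be trivial. We write $\End^0$ for $\End\otimes\,\Q$, and CM always means CM over $\Qbar$. Fix a prime $\ell$ and put $\Omega=\Qbar_\ell$. Algebraic groups are identified with their $\Omega$-points. For an abelian variety $B$, let $V(B)$ be its $\ell$-adic Tate module tensored with $\Omega$, so that $V(B_\chi)\simeq\chi\otimes V(B)$. A polarization gives $V(B)$ a symplectic form, on which Galois acts through the cyclotomic character $\nu$. In particular $\det V(B)=\nu^{\dim B}$.

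We use Faltings' theorem \cite{Fal83} in the following form. For abelian varieties $B,C$ over a number field $F$, the $G_F$-module $V(B)$ is semisimple and
$$
\Hom(B,C)\otimes\Omega= \Hom_{G_F}(V(B),V(C)).
$$
Consequently $B\sim C$ if and only if $V(B)$ and $V(C)$ have the same trace function.

\section{Generalities}\label{sec:gen}

From here until the end of \S\ref{sec:proof}, we assume that $A$ and $A'$ satisfy \eqref{eq:local}.

\subsection{Signs of components}
Put $V=V(A)$ and $V'=V(A')$, and let $G$ be the Zariski closure of the image of $G_k$ in $\GL(V)\times\GL(V')$. Its identity component $G^0$ is reductive, because $V\oplus V'$ is semisimple. The group $\Gamma=G/G^0$ is the Galois group of a finite extension $L/k$, and every open subgroup of $G_L$ has Zariski dense image in $G^0$. We regard the elements of $\Gamma$ as the connected components of $G$. Say that $\epsilon\in\{\pm1\}$ is a \emph{sign} of $\gamma\in\Gamma$ if
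\begin{equation}\label{eq:sign}
\det(T-x\mid V')=\det(T-\epsilon x\mid V)
\end{equation}
for all $x\in\gamma$. Conjugate elements of $\Gamma$ have the same signs.

\begin{lemma}\label{lem:signs}
The following hold.
\begin{enumerate}[i)]
\item Every $\gamma\in\Gamma$ has at least one sign.
\item The $G^0$-modules $V$ and $V'$ are isomorphic. In particular $A_L\sim A'_L$.
\item Let $\chi$ be a quadratic character of $\Gamma$ such that $\chi(\gamma)$ is a sign of $\gamma$ whenever the trace of $V$ is not identically zero on $\gamma$. Then $A'\sim A_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\epsilon$, equation \eqref{eq:sign} defines a closed subset of $G$. By \eqref{eq:local} and the Chebotarev density theorem, these two subsets cover $G$. Each component is irreducible, so it lies in one of them. This gives i). Taking $x=1$ shows that the sign of $G^0$ is $1$, which gives ii) by semisimplicity. In iii), the modules $V'$ and $\chi\otimes V$ have the same trace, since by i) the trace of $V'$ vanishes wherever that of $V$ does.
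\end{proof}

\subsection{Isotypic components}
Let $D=\End^0(A_\Qbar)$, let $Z$ be its center, and let $X$ be the set of $\Q$-algebra homomorphisms $Z\to\Omega$. Faltings' theorem gives
$$
D\otimes\Omega=\End_{G^0}(V),
$$
with the Galois action on $D$ corresponding to conjugation. Thus $\Gamma$ acts on $D$, $Z$, and $X$, and the $G^0$-isotypic components of $V$ are the eigenspaces $V_\sigma$ of $Z$, for $\sigma\in X$. Let $m_\sigma$ be the multiplicity in $V_\sigma$ of its irreducible constituent. Then $m_\sigma^2$ is the dimension, over its center, of the simple factor of $D$ determined by $\sigma$. An element $x\in\gamma$ maps $V_\sigma$ to $V_{\gamma\sigma}$. Hence
\begin{equation}\label{eq:vanish}
\text{the trace of $V$ vanishes on $\gamma$ if $\gamma$ has no fixed point in $X$.}
\end{equation}

\subsection{Twists of an elliptic curve}\label{sec:self}
Let $E$ be an elliptic curve over $k$. If $E$ has CM by $M$, let $\varphi_E$ be the quadratic character of $G_k$ with kernel $G_{kM}$. Otherwise put $\varphi_E=1$.

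\begin{lemma}\label{lem:self}
For a quadratic character $\eta$ of $G_k$, we have $E_\eta\sim E$ if and only if $\eta\in\{1,\varphi_E\}$.
\end{lemma}

\begin{proof}
The space $\Hom(E,E_\eta)\otimes\Q$ is the $\eta$-eigenspace of $G_k$ in $\End^0(E_\Qbar)$. The action on an invariant differential identifies this algebra, $G_k$-equivariantly, with the subfield $\Q$ or $M$ of $\Qbar$.
\end{proof}

\section{Elliptic curves and abelian surfaces}\label{sec:two}

\begin{proposition}\label{prop:two}
If $g\leq 2$, then $A$ and $A'$ are quadratic twists.
\end{proposition}

\begin{proof}
In symplectic bases, $V$ and $V'$ are given by homomorphisms $\varrho,\varrho'\colon G_k\to\GSp_{2g}(\Omega)$, both with similitude character $\nu$. For $g\leq 2$ there is a classical surjection
$$
\pi\colon\GSp_{2g}(\Omega)\longrightarrow\SO_{2g+1}(\Omega)
$$
whose kernel is the group of scalars. As a representation, $\pi$ is the complement of the trivial summand in $\End(\Omega^2)$ if $g=1$, and in $\wedge^2\Omega^4\otimes\simil^{-1}$ if $g=2$, where $\simil$ is the similitude factor. So $1+\Tr\pi(x)$ equals $\Tr(x)^2/\simil(x)$, respectively $\Tr(\wedge^2x)/\simil(x)$. The numerators do not change when all the eigenvalues of $x$ change sign. By Lemma~\ref{lem:signs}~i), the representations $\pi\varrho$ and $\pi\varrho'$ therefore have the same trace. They are semisimple, as they come from algebraic representations of $G$. Hence $\pi\varrho'=h(\pi\varrho)h^{-1}$ for some $h\in\GL_{2g+1}(\Omega)$.

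We may take $h$ in $\SO_{2g+1}(\Omega)$. Indeed, since both representations are orthogonal, the symmetric matrix $h^{t}h$ commutes with $\pi\varrho$. Being invertible, it has a square root $u$ which is a polynomial in $h^th$. Then $u$ is symmetric and commutes with $\pi\varrho$, and $hu^{-1}$ is orthogonal. As $2g+1$ is odd, one of $\pm hu^{-1}$ has determinant $1$, and we replace $h$ by it.

Write $h=\pi(a)$. Then $\varrho'=\chi\cdot a\varrho a^{-1}$ for a continuous character $\chi\colon G_k\to\Omega^\times$. Comparing similitude characters gives $\nu=\chi^2\nu$, so $\chi$ is quadratic and $A'\sim A_\chi$.
\end{proof}

\section{Abelian varieties of odd dimension}\label{sec:odd}

We first show that the sign is multiplicative on a suitable subgroup of $\Gamma$.

\begin{lemma}\label{lem:det}
Suppose that all the $m_\sigma$ are odd. Then there exist $\sigma\in X$ and a quadratic character $\delta$ of its stabilizer $H\subseteq\Gamma$ such that every $\gamma\in H$ has $\delta(\gamma)$ as its only sign.
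\end{lemma}

\begin{proof}
Choose a maximal torus $S$ and a Borel subgroup $P\supseteq S$ of $G^0$, and let $N\subseteq G$ be the subgroup normalizing both. All such pairs $(S,P)$ are conjugate under $G^0$, so $N$ meets every component of $G$. The normalizer of $S$ in $G$ acts on the character lattice of $S$ through a finite group. Fix a $\Z$-valued inner product $(\ ,\ )$ invariant under this action.

Let $\lambda$ be a weight of $V$ of maximal length. After applying the Weyl group, we may assume that $\lambda$ is dominant. For a positive root $\alpha$, the character $\lambda+\alpha$ is longer than $\lambda$, so it is not a weight. The weight space $V[\lambda]$ is therefore the highest weight space of an isotypic component $V_\sigma$, and it has odd dimension $m=m_\sigma$. Let $H$ be the stabilizer of $\sigma$, and $N_H$ its preimage in $N$. The group $N_H$ preserves $S$, $P$, and $V_\sigma$, so it fixes $\lambda$ and acts on $V[\lambda]$ and $V'[\lambda]$. By Lemma~\ref{lem:signs}~ii), $V$ and $V'$ have the same weights with the same multiplicities.

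For $t\in\Omega$, let $y(t)$ be the operator on $V\oplus V'$ that multiplies vectors of weight $\kappa$ by $t^{(\lambda,\lambda)-(\kappa,\lambda)}$. By the maximality of $\lambda$, the exponent is positive for every weight $\kappa\neq\lambda$. Hence $y(t)$ is polynomial in $t$, and $y(0)$ is the projector onto $V[\lambda]\oplus V'[\lambda]$. For $t\neq0$, the operator $y(t)$ is a scalar multiple of an element of $S$, since $\kappa\mapsto -(\kappa,\lambda)$ defines a cocharacter of $S$.

Now let $\epsilon$ be a sign of $\gamma\in H$, and let $x\in N\cap\gamma$. Since $xS\subseteq\gamma$, we have
$$
\det(T-xy(t)\mid V')=\det(T-\epsilon xy(t)\mid V)
$$
for all $t\neq 0$, and hence also for $t=0$. So $x$ has the same eigenvalues on $V'[\lambda]$ as $\epsilon x$ has on $V[\lambda]$, and
$$
\epsilon=\epsilon^m=\frac{\det(x\mid V'[\lambda])}{\det(x\mid V[\lambda])}.
$$
Thus the sign of $\gamma$ is unique. It is multiplicative in $\gamma$ because the right-hand side is a character of $N_H$.
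\end{proof}

\begin{proposition}\label{prop:odd}
Suppose that $g$ is odd, and that either:
\begin{enumerate}[a)]
\item $A_\Qbar$ is isogenous to a power of a simple abelian variety; or
\item $D\simeq\Q^g$ and $\Gamma$ permutes the $g$ factors transitively.
\end{enumerate}
Then $A$ and $A'$ are quadratic twists.
\end{proposition}

\begin{proof}
In case b), all the $m_\sigma$ equal $1$. In case a), write $A_\Qbar\sim C^n$ with $C$ simple, so that $n$ is odd and $Z$ is a field. The division algebra $\End^0(C)$, of dimension $d^2[Z:\Q]$ say, acts on $H_1(C(\C),\Q)$. Hence $d^2[Z:\Q]$ divides $2g$. It follows that $m_\sigma=nd$ is odd and that $4\nmid[Z:\Q]$.

In both cases, then, Lemma~\ref{lem:det} provides $H$ and $\delta$. In case a), every point of $X$ has the same stabilizer, namely $H=\ker(\Gamma\to\Aut(Z))$. In case b), the stabilizers are the conjugates of $H$, and $[\Gamma:H]=g$. By \eqref{eq:vanish}, the trace of $V$ vanishes on every $\gamma$ that is not conjugate to an element of $H$. By Lemma~\ref{lem:signs}~iii), it therefore suffices to extend $\delta$ to a quadratic character of $\Gamma$. Note that, by the uniqueness of signs on $H$,
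\begin{equation}\label{eq:stable}
\text{$\delta$ takes equal values on elements of $H$ that are conjugate in $\Gamma$.}
\end{equation}

We first extend $\delta$ to a quadratic character $\delta_1$ of a subgroup $H_1$ of odd index in $\Gamma$. If $[\Gamma:H]$ is odd, take $H_1=H$. Otherwise we are in case a), so $H$ is normal and $[\Gamma:H]$, which divides $[Z:\Q]$, is twice an odd number. Choose $H_1\supset H$ with $[H_1:H]=2$. By \eqref{eq:stable}, $\ker\delta$ is normal in $H_1$. The quotient has order $2$ or $4$, so it is abelian, and $\delta$ extends to a character $\delta_1\colon H_1\to\Omega^\times$ with $\delta_1^4=1$. The traces of $V$ and $V'$ vanish on $H_1\setminus H$, so $V'\simeq\delta_1\otimes V$ over the preimage of $H_1$ in $G_k$. Taking determinants gives $\delta_1^{2g}=1$. As $g$ is odd, $\delta_1^2=1$.

Now put $\chi=\delta_1\circ\Ver$, where $\Ver\colon\Gamma\to H_1^{\mathrm{ab}}$ is the transfer homomorphism. It is given by
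$$
\Ver(\gamma)=\prod_i r_i^{-1}\gamma^{f_i}r_i,
$$
where the $r_iH_1$ represent the orbits of $\langle\gamma\rangle$ on $\Gamma/H_1$ and the $f_i$ are their lengths \cite[Ch.~VII, \S8]{Ser79}. For $\gamma\in H$ every factor lies in $H$, because either $H=H_1$ or $H$ is normal in $\Gamma$. So \eqref{eq:stable} yields
$$
\chi(\gamma)=\prod_i\delta(\gamma)^{f_i}=\delta(\gamma)^{[\Gamma:H_1]}=\delta(\gamma),
$$
and $\chi$ is the required extension.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Threefolds with an elliptic factor}
Exceptional pairs arise in the following situation.

\begin{proposition}\label{prop:factor}
Suppose that $A\sim E\times B$, where $E$ is an elliptic curve and $B$ is an abelian surface over $k$ with $\Hom(E_\Qbar,B_\Qbar)=0$. Then either $A$ and $A'$ are quadratic twists, or $(A,A')$ is exceptional.
\end{proposition}

\begin{proof}
\emph{Separating the factors.} By Lemma~\ref{lem:signs}~ii), $A'_\Qbar\sim E_\Qbar\times B_\Qbar$. Let $E'$ be the sum of the images of all homomorphisms $E_\Qbar\to A'_\Qbar$, and define $B'$ likewise. These subvarieties are Galois stable, so they are defined over $k$. They are geometrically isogenous to $E$ and $B$, and $A'\sim E'\times B'$. Write $V=U\oplus W$ and $V'=U'\oplus W'$ accordingly. As $G^0$-modules, $U\simeq U'$ and $W\simeq W'$, while $U$ and $W$ have no common constituent.

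By the double centralizer theorem, some linear combination $e$ of elements of $G^0$ acts as the identity on $U\oplus U'$ and as zero on $W\oplus W'$. Let $\epsilon$ be a sign of $\gamma\in\Gamma$, and let $x\in\gamma$. Then $xe$ is a linear combination of elements of $\gamma$, so $\Tr(xe\mid V')=\epsilon\Tr(xe\mid V)$. That is,
\begin{equation}\label{eq:sep}
\Tr(x\mid U')=\epsilon\Tr(x\mid U).
\end{equation}
The planes $U$ and $U'$ have the same determinant. Hence \eqref{eq:sign} holds for $U$ and $U'$, and, by division, for $W$ and $W'$ with the same $\epsilon$. In particular, the pairs $(E,E')$ and $(B,B')$ satisfy \eqref{eq:local}, and both are pairs of quadratic twists by Proposition~\ref{prop:two}. Replacing $A'$ by a quadratic twist affects neither the hypothesis nor the conclusion. We may thus assume from the outset that
$$
E'\sim E\qquad\text{and}\qquad B'\sim B_\psi
$$
for a quadratic character $\psi$.

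\emph{Comparing the twists.} The character $\varphi=\varphi_E$ factors through $\Gamma$, as does the action on $D$. Suppose that $\varphi(\gamma)=1$, and let $x\in\gamma$. Then $x$ commutes with $\End_{G^0}(U)=\End^0(E_\Qbar)\otimes\Omega$. By the double centralizer theorem, some linear combination $r$ of elements of $G^0$ acts on $U$ as $x^{-1}$. Since $\Tr(xr\mid U)=2$, the trace of $U$ is not identically zero on $\gamma$. As $U'\simeq U$, equation \eqref{eq:sep} forces the sign of $\gamma$ to be $1$. Thus $W$ and $W'$ have the same trace on $\ker\varphi$. Equivalently, $(1\oplus\varphi)\otimes W$ and $(1\oplus\varphi)\otimes W'$ have the same trace, so
\begin{equation}\label{eq:res}
B\times B_\varphi\sim B_\psi\times B_{\psi\varphi}.
\end{equation}

If $B_\psi\sim B$, then $A'\sim A$. If $B_{\psi\varphi}\sim B$, then $A'\sim E\times B_\varphi\sim A_\varphi$ by Lemma~\ref{lem:self}. Assume therefore that
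\begin{equation}\label{eq:neither}
B_\psi\not\sim B\qquad\text{and}\qquad B_{\psi\varphi}\not\sim B.
\end{equation}
Let $C$ be any simple isogeny factor of $B$ over $k$. By \eqref{eq:res}, $C_\psi$ is a factor of $B$ or of $B_\varphi$. So $C_\eta$ is a factor of $B$ for some $\eta\in\{\psi,\psi\varphi\}$. If $C$ were a surface, we would get $B_\eta\sim B$. If $C$ were an elliptic curve with $C_\eta\not\sim C$, we would get $B\sim C\times C_\eta\sim B_\eta$. Both contradict \eqref{eq:neither}, so $C$ is an elliptic curve and $C_\eta\sim C$.

Hence $B\sim E_2\times E_3$, and by \eqref{eq:neither} the same $\eta$ cannot serve for both curves. After renumbering, $E_{2,\psi}\sim E_2$ and $E_{3,\psi\varphi}\sim E_3$, where $\psi\neq\psi\varphi$. Both characters are nontrivial, again by \eqref{eq:neither}. With $E_1=E$, Lemma~\ref{lem:self} gives
$$
\varphi_{E_1}=\varphi,\qquad\varphi_{E_2}=\psi,\qquad\varphi_{E_3}=\psi\varphi.
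$$
These three characters are nontrivial and their product is trivial. So the $E_i$ have CM and satisfy condition i) in the definition of an exceptional pair. Condition ii) holds because $A'\sim E_1\times E_{2,\psi}\times E_{3,\psi}\sim E_1\times E_2\times E_{3,\varphi}$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}~i)]
By Proposition~\ref{prop:two}, we may assume that $g=3$. The group $G_k$ permutes the maximal isotypic abelian subvarieties of $A_\Qbar$, whose dimensions are $(3)$, $(1,2)$, or $(1,1,1)$. If there is only one of them, apply Proposition~\ref{prop:odd}~a). If one of dimension $1$ is Galois stable, then it and the sum of the others are defined over $k$, and Proposition~\ref{prop:factor} applies.

In the remaining case, $G_k$ permutes transitively three pairwise nonisogenous elliptic curves. None of them has CM: otherwise all three would have CM by the same field, and would be isogenous over $\Qbar$. So $D\simeq\Q^3$, and Proposition~\ref{prop:odd}~b) applies.
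\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Exceptional pairs}
We no longer assume \eqref{eq:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~ii)]
Put $\varphi_i=\varphi_{E_i}$. These characters are nontrivial and satisfy $\varphi_1\varphi_2\varphi_3=1$, so they are distinct. After twisting $A'$, we may assume that $A'\sim E_1\times E_2\times E_{3,\varphi_1}$. Since $E_{i,\varphi_i}\sim E_i$, the variety $A'$ is isogenous to each of
\begin{equation}\label{eq:three}
E_1\times E_2\times E_{3,\varphi_1},\qquad
E_1\times E_2\times E_{3,\varphi_2},\qquad
E_{1,\varphi_1}\times E_{2,\varphi_2}\times E_{3,\varphi_1}.
\end{equation}
Let $\p$ be a prime at which the $E_i$ have good reduction and the $\varphi_i$ are unramified. If $\varphi_1(\Frob_\p)=1$ or $\varphi_2(\Frob_\p)=1$, the first or second product shows that $f_{A'_\p}(T)=f_{A_\p}(T)$. If both values are $-1$, the third shows that $f_{A'_\p}(T)=f_{A_\p}(-T)$. This proves \eqref{eq:local}.

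Suppose now that $A'\sim A_\chi$ for a quadratic character $\chi$. The $E_i$ have distinct CM fields, so they are pairwise nonisogenous over $\Qbar$. Hence
$$
E_{1,\chi}\sim E_1,\qquad E_{2,\chi}\sim E_2,\qquad E_{3,\chi}\sim E_{3,\varphi_1}.
$$
By Lemma~\ref{lem:self}, the first two isogenies give $\chi\in\{1,\varphi_1\}\cap\{1,\varphi_2\}=\{1\}$. The third then gives $\varphi_1\in\{1,\varphi_3\}$, a contradiction.
\end{proof}

\subsection{Explicit counterexamples}
The curves $E_1,E_2,E_3$ of \eqref{eq:example} have $j$-invariants $1728$, $8000$, and $0$. They therefore have CM by $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, and $\Q(\sqrt{-3})$; see \cite[App.~A, \S3]{Sil94}. None of $-1,-2,-3$ is a square in $k=\Q(\sqrt{-6})$, but their product is. The twist of $y^2=x^3+1$ by $-1$ is $y^2=x^3-1$. So the threefolds $E_1\times E_2\times E_3$ and $E_1\times E_2\times E_{3,\varphi_1}$ form an exceptional pair over $k$. Their reductions are quadratic twists at every prime not dividing $6$, and they contradict \cite[Thm.~1.1]{Fit21}.

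\begin{remark}
The statement is not restored by asking for quadratic twists over the completions of $k$, as in \cite{ACF25} and \cite{CLL26}. Take $k=\Q(\sqrt{-231})$ and curves $E_i$ defined over $\Q$ with $(d_1,d_2,d_3)=(-3,-7,-11)$. The $\varphi_i$ cut out the genus field of $k$, which is unramified over $k$. Its decomposition groups are cyclic, so some $\varphi_i$ becomes trivial over each completion of $k$. The $i$-th product in \eqref{eq:three} then shows that $A$ and $A'$ are quadratic twists over that completion.
\end{remark}

\begin{remark}\label{rem:gap}
Exceptional pairs are lost at two points in \cite{Fit21}. In the proof of Proposition~4.15 there, a set of primes $\Sigma_2\cap\Sigma_i$ is said to have density $5/8$, and the argument needs density greater than $1/2$. The value $5/8$ presupposes that the three characters involved are independent. For an exceptional pair the density is exactly $1/2$.

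In case b) of the proof of Proposition~5.6 there, three elliptic curves with CM characters $\varphi,\psi,\varphi\psi$ are ruled out on the ground that the three corresponding quadratic extensions cannot all be imaginary. This is valid when $k$ has a real place, but not over $\Q(\sqrt{-6})$.
\end{remark}

\end{document}
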